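# Ideals and minimal strong generators of the Ashihara–Miyamoto vertex algebras, and a proof of Linshaw's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao realized the simple quotients of the Ashihara–Miyamoto vertex operator algebras $V_{\mathcal J,r}$ as free field orbifolds and showed that they are generated by their Griess algebras. We determine all quotients of $V_{\mathcal J,r}$ and give a minimal strong generating set for each. A nonzero quotient is strongly finitely generated exactly when it is simple and $r\in\mathbb Z$. The rank one case proves Linshaw's conjecture that $\mathcal H(m)^{O(m)}$ is of type $\mathcal W(2,4,\dots,m^2+3m)$. We also prove the extension of that conjecture to generalized free fields, proposed by Creutzig and Linshaw.

## 1. Introduction

### 1.1. Known results

Let $\mathcal J$ be the Jordan algebra of symmetric complex $d\times d$ matrices. For $r\in\mathbb C$, Ashihara and Miyamoto [AM] constructed a vertex operator algebra $V_{\mathcal J,r}$ of central charge $dr$ with Griess algebra $\mathcal J$. For $d\ge2$ we write $V_r=V_{\mathcal J,r}$. For $d=1$, $V_r$ denotes the larger algebra defined in §2. For $m,n\ge0$ put
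$$V_{m|2n}=\big(\mathcal H(dm)\otimes\mathcal A(dn)\big)^{OSp(m|2n)}.$$
Here $\mathcal H$ and $\mathcal A$ are Heisenberg and symplectic fermion algebras, whose generators together form $d$ copies of $\mathbb C^{m|2n}$.

For $d\ge 2$, Niibori and Sagaki [NS] proved that $V_r$ is simple if and only if $r\notin\mathbb Z$. For $r\in\mathbb Z\setminus\{0\}$, Zhao [Z1, Theorem 1] identified the simple quotient with $V_{m|0}$, $V_{0|2n}$ or $V_{1|2n}$, and showed that it is generated by its Griess algebra. Other Hermitian Jordan algebras are treated in [Z2].

A set *strongly* generates a vertex algebra if the normally ordered monomials in its members and their derivatives span the algebra. The following was known about strong generators.

* For $r=-2n$ and all $d$, Creutzig and Linshaw [CL1] found minimal strong generators of the simple quotient.
* The case $r=1$ was treated by Dong and Nagatomo [DN] for $d=1$, and by Al-Ali [Al] for $d\ge2$ (see Remark 7.2).
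* For $r=m>0$, Linshaw [L2] proved strong finite generation. He conjectured in [L1] that for $d=1$ the type is $\mathcal W(2,4,\dots,m^2+3m)$, and verified this for $m\le6$ in [L2].
* Creutzig and Linshaw extended the conjecture to generalized free fields [CL2, Conjecture 4.1] and proved the extension for $m=1$.

To our knowledge both conjectures have remained open.

### 1.2. Results

The algebra $V_r$ contains quadratic fields $\omega^j_{ab}$ of weight $j+2$, for $1\le a,b\le d$ and $j\ge0$. In $V_{m|0}$ they become $\sum_{i=1}^m :\!\alpha^{a,i}\,\partial^j\alpha^{b,i}\!:$. Let
$$\mathcal S=\{\omega^j_{ab}: j\text{ even},\ a\le b\}\cup\{\omega^j_{ab}: j\text{ odd},\ a<b\}.$$

**Theorem A.** *Let $d\ge1$ and $r\in\mathbb C$. The nonzero proper ideals of $V_r$ are indexed by the pairs of integers $m,n\ge0$ with $m-2n=r$. They form a chain, with $I_{m,n}\supsetneq I_{m+2,n+1}$, and $V_r/I_{m,n}\cong V_{m|2n}$. In particular, $V_{m|2n}$ is simple if and only if $m\le1$ or $n=0$.*

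**Theorem B.** *Let $d\ge1$ and $m,n\ge0$, and put*
$$w=2(n+1)\sum_{i=1}^{m+1}\lceil i/d\rceil .$$

1. *Suppose $m\le1$ or $n=0$. If $d\nmid m+1$, the members of $\mathcal S$ of weight less than $w$ form a minimal strong generating set of $V_{m|2n}$. If $d\mid m+1$, a minimal strong generating set consists of these fields and the following $\binom{d+1}2-1$ fields of weight $w$:*
$$\omega^{w-2}_{ab}\quad(a<b),\qquad \omega^{w-2}_{aa}-\omega^{w-2}_{dd}\quad(a<d).$$
2. *Suppose $m\ge2$ and $n\ge1$. Then the whole infinite set $\mathcal S$ is a minimal strong generating set of $V_{m|2n}$. The same holds for $V_r$, for every $r$.*

Let $\mathcal O_{\rm ev}(m,k)$, for even $k\ge2$, be the free field algebra with even generators $a^1,\dots,a^m$ of weight $k/2$ satisfying $a^i(z)a^j(z')\sim\delta_{ij}(z-z')^{-k}$.

**Theorem C.** *For all $m\ge1$ and even $k\ge2$, the orbifold $\mathcal O_{\rm ev}(m,k)^{O(m)}$ is of type $\mathcal W(k,k+2,\dots,(m+1)(m+k)-2)$. In particular, $\mathcal H(m)^{O(m)}$ is of type $\mathcal W(2,4,\dots,m^2+3m)$.*

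Theorems B and C are the main new results. Theorem A extends Zhao's realization from the maximal ideal to all ideals. Its proof adapts the classical submodule structure of scalar highest weight modules (see [FK]).

Following Linshaw [L1, L2], we study the "remainders" of determinantal relations, which he computed by a recursion. The new ingredient is an integral formula for all remainders (Theorem 3.1). It reduces their vanishing to a fact about characters of symmetric groups, and their nonvanishing to positivity properties of orthogonal polynomials.

## 2. The algebra $V_r$ and its ideals

### 2.1. Construction

Let $\mathfrak h=\mathbb C^d$, with the form $a^\top b$ and standard basis $e_1,\dots,e_d$. Let $U=\mathfrak h[x]$, where $ax^j$ has weight $j+1$. Let
$$\mathcal P=S(S^2U)=\bigoplus_{k\ge0}\mathcal P^k$$
be the commutative algebra generated by symbols $Q(f,g)=Q(g,f)$, bilinear in $f,g\in U$. It is graded by the degree $k$ and by weight. Put $\mathcal P_+=\bigoplus_{k\ge1}\mathcal P^k$ and $\omega^j_{ab}=Q(e_a,e_bx^j)$.

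Let $W=\mathbb C^{m|2n}$ be the orthosymplectic superspace, with homogeneous bases satisfying $(u^\alpha,u_\beta)=\delta_{\alpha\beta}$. Identify $\mathcal H(dm)\otimes\mathcal A(dn)$ with the supersymmetric algebra $S(U\otimes W)$, by letting $ax^j\otimes u$ correspond to $j!\,(a\otimes u)_{(-j-1)}$. Define a homomorphism of supercommutative algebras
$$\pi_W:\mathcal P\to S(U\otimes W),\qquad Q(f,g)\mapsto\sum_\alpha(f\otimes u_\alpha)(g\otimes u^\alpha).$$
The first fundamental theorem for $OSp(W)$ [DLZ] says that these quadratics generate the invariants. So the image of $\pi_W$ is $V_{m|2n}$.

Wick's theorem writes $\pi_W(u)_{(j)}\pi_W(v)$ as a sum over contractions. Each open chain of contracted $Q$'s gives another $Q$. Each closed chain gives $r=m-2n$ times a factor independent of $W$. The same formula therefore defines products $u_{(j)}v$ on $\mathcal P$ that depend polynomially on a parameter $r$.

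For $W=\mathbb C^m$, the map $\pi_W$ is injective in degrees at most $m$. Hence each instance of the vertex algebra axioms holds for all large integers $r$, and so for all $r$. We call the resulting vertex algebra $V_r$. Its conformal vector is $\frac12\sum_a\omega^0_{aa}$, and its translation operator $\partial$ is the derivation induced by multiplication by $x$ on $U$. When $r=m-2n$, the map $\pi_W$ is a homomorphism of vertex algebras.

The field of $Q(ax^i,bx^j)$ is $:\!\partial^ia(z)\,\partial^jb(z)\!:$, with the sum over $\alpha$ understood. Its coefficients are combinations of operators $:\!a(k)b(l)\!:$, which vanish if $kl=0$.

To describe the remaining operators, number the basis vectors $e_ax^j$ of $U$ in order of increasing weight, and let $Q_{ij}$ be the corresponding generators of $\mathcal P$. Define derivations $D_{ij}$ by $D_{ij}Q_{kl}=\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk}$. By the chain rule, the operators $:\!e_a(k)e_b(l)\!:$ with $kl\neq 0$ are, up to nonzero scalars,
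$$Q_{ij},\qquad E_{ij}=\sum_kQ_{ik}D_{jk},\qquad \Delta_{ij}=rD_{ij}+\sum_{k,l}Q_{kl}D_{ik}D_{jl}.\tag{1}$$
Thus $V_r$ is the induced module $M_r$ of [AM, Z1]. By definition, $V_{\mathcal J,r}$ is its subalgebra generated in weight two. For $d\ge2$ this is all of $M_r$ [NS].

### 2.2. Proof of Theorem A

We use three classical facts about Schur modules $S_\nu U$.

**(F1)** There is a decomposition $\mathcal P=\bigoplus_\lambda\mathcal P_\lambda$ over all partitions, with $\mathcal P_\lambda\cong S_{2\lambda}U$ and $2\lambda=(2\lambda_1,2\lambda_2,\dots)$. For $\mathbf f=(f_1,\dots,f_N)$ in $U$, the Gram determinant $G_{\mathbf f}=\det(Q(f_i,f_j))$ satisfies $G_{\mathbf f}^M\in\mathcal P_{(M^N)}$.

**(F2)** The product $\mathcal P^1\mathcal P_\lambda$ is the sum of all $\mathcal P_\mu$ with $\mu$ obtained from $\lambda$ by adding a box [Ab].

**(F3)** If $S_\nu U$ occurs in $S(U)^{\otimes a}\otimes(\bigwedge U)^{\otimes b}$, then $\nu_{a+1}\le b$. This follows from Pieri's rules.

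First, ideals are exactly the subspaces stable under the operators (1). Such a subspace is an ideal because $\mathcal P^1$ generates $V_r$. Conversely, let $v$ lie in an ideal. The coefficients of $:\!\partial^ia(z)b(z)\!:v$ are, up to sign,
$$\sum_k(k+1)\cdots(k+i)\,:\!a(k)b(t-k)\!:v .$$
For fixed $t$, only finitely many $k$ contribute, independently of $i$. Varying $i$ shows that each $:\!a(k)b(t-k)\!:v$ lies in the ideal.

Stability under the $E_{ij}$ means that the subspace is $\bigoplus_{\lambda\in\mathcal X}\mathcal P_\lambda$ for a set $\mathcal X$ of partitions. By (F2), stability under the $Q_{ij}$ means that $\mathcal X$ is closed under adding boxes.

To treat the $\Delta_{ij}$, put $\mathsf C=\frac14\sum Q_{ij}Q_{kl}D_{ik}D_{jl}$. Then
$$\Delta_{ij}=rD_{ij}+[D_{ij},\mathsf C].$$
On polynomials involving only the first $h$ basis vectors,
$$\sum_{i,j\le h}E_{ij}E_{ji}=4\mathsf C+(h+1)\sum_{i\le h}E_{ii}.$$
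The left side is the Casimir operator of $\mathfrak{gl}_h$, with eigenvalue $\sum_i2\lambda_i(2\lambda_i+h+1-2i)$. So $\mathsf C$ acts on $\mathcal P_\lambda$ by $\sum_i\lambda_i(\lambda_i-i)$.

Suppose $\mu$ is obtained from $\lambda$ by adding a box in row $i$ and column $j$. Then the component $\mathcal P_\mu\to\mathcal P_\lambda$ of $\Delta_{kl}$ is $r+2j-i-1$ times that of $D_{kl}$. For the Fock inner product on $\mathcal P$, the operator $D_{kl}$ is adjoint to $Q_{kl}$, and the $\mathcal P_\lambda$ are mutually orthogonal. By (F2), some $D_{kl}$ has a nonzero component $\mathcal P_\mu\to\mathcal P_\lambda$ exactly when $\mu/\lambda$ is one box. Hence stability under the $\Delta_{kl}$ means that $\mathcal X$ is closed under removing corners $(i,j)$ with $i\ne r+2j-1$.

For a nonzero proper ideal, a minimal member of $\mathcal X$ is nonempty and has all its corners on the line $i=r+2j-1$. Among the corners of a partition, $j$ decreases as $i$ increases, so there is only one corner. The partition is therefore a rectangle with $m+1$ rows and $n+1$ columns, where $m-2n=r$. These rectangles are nested, so the ideal is one of the spaces
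$$I_{m,n}=\bigoplus_{\lambda_{m+1}\ge n+1}\mathcal P_\lambda .\tag{2}$$
Conversely, each of these spaces satisfies the closure conditions.

Finally, (F3) gives $I_{m,n}\subseteq\ker\pi_W$. A larger ideal would contain a power of the Gram determinant of at most $m$ independent vectors. The image of such an element is nonzero, as one sees by setting the odd variables to zero. Thus $\ker\pi_W=I_{m,n}$. ∎

## 3. An integral formula

Let $V=\mathbb C1\oplus V_+$ be a vertex algebra with $V_+$ graded by positive integers. Let $C_1(V)$ be the span of all $u_{(-1)}v$ and $\partial u$ with $u,v\in V_+$. A homogeneous subset of $V_+$ strongly generates $V$ if and only if it spans $V_+/C_1(V)$. This standard fact follows by induction on weight; see [KL]. So minimal strong generating sets correspond to bases of this quotient.

Identify $\mathcal P^1$ with the space of $d\times d$ matrix polynomials $A(y,y')$ satisfying $A(y,y')^\top=A(-y',-y)$, by
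$$Q(f,g)(y,y')=f(-y)g(y')^\top+g(-y)f(y')^\top .$$
Define a linear map $\rho:\mathcal P_+\to\mathrm{Mat}_d[p]$ by $\rho(A)=A(p,p)$ for $A\in\mathcal P^1$ and, in general,
$$\rho(A_1\cdots A_k)=(-1)^{k-1}\sum_{\sigma\in S_k}\int_{[0,p]^{k-1}}A_{\sigma1}(p,y_1)A_{\sigma2}(y_1,y_2)\cdots A_{\sigma k}(y_{k-1},p)\prod_{i=1}^{k-1}y_i\,dy_i .\tag{3}$$
The product on the left is the commutative product of $\mathcal P$. The map $\rho$ is $O(d)$-equivariant, and it sends an element of weight $t$ to a matrix multiple of $p^{t-2}$.

Let $\mathrm{Sym}$ and $\mathrm{Skew}$ denote the symmetric and skew-symmetric $d\times d$ matrices, and put
$$\mathfrak g=\bigoplus_{j\ge 0\text{ even}}\mathrm{Sym}\,p^j\ \oplus\bigoplus_{j\ge 1\text{ odd}}\mathrm{Skew}\,p^j .$$
Since $\rho(\omega^j_{ab})=p^j(e_ae_b^\top+(-1)^je_be_a^\top)$, the set $\rho(\mathcal S)$ is a basis of $\mathfrak g=\rho(\mathcal P^1)$.

**Theorem 3.1.** *For every $r$, the map $\rho$ has kernel $C_1(V_r)$ and image $\mathfrak g$. Consequently, for every proper ideal $I$,*
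$$(V_r/I)_+\big/C_1(V_r/I)\cong\mathfrak g/\rho(I).$$

*Proof.* **Step 1: the $(-1)$-product.** We claim that for $A=Q(f,g)$,
$$A_{(-1)}v=Av+T_Av,\tag{4}$$
where $T_A$ is the derivation of $\mathcal P$ induced by the following endomorphism of $U$:
$$h\mapsto f(x)\int_0^xg(-y)^\top h(y)\,y\,dy+g(x)\int_0^xf(-y)^\top h(y)\,y\,dy .$$

We take the constant term in $z$ in Wick's formula for $Y(A,z)v$. The term without contractions gives $Av$. Terms with two contractions contain only negative powers of $z$.

For one contraction, use the generating series $f=ae^{sx}$, $g=be^{tx}$ and $h=ce^{ux}$. Contracting $g$ with $h$ replaces $h$ by $(b^\top c)(z+t-u)^{-2}ae^{(z+s)x}$. The constant term of $(z+t-u)^{-2}e^{zx}$ is
$$\sum_{j\ge0}(j+1)(u-t)^j\frac{x^{j+2}}{(j+2)!}=\int_0^xe^{(u-t)y}\,y\,dy .$$
This proves (4). For $B\in\mathcal P^1$, the definition of $T_A$ becomes
$$(T_AB)(y,y')=\int_0^yA(y,u)B(u,y')\,u\,du+\int_0^{y'}B(y,u)A(u,y')\,u\,du .\tag{5}$$

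**Step 2: $\rho(A_{(-1)}v)=0$ for $v\in\mathcal P_+$.** Let $v=B_1\cdots B_k$, and take $p>0$. Expand $\rho(T_Av)$ using (3) and (5). For each ordering of the $B_i$, the factor $A$ is inserted in each of the $k+1$ possible positions.

At either end, the new variable ranges over $[0,p]$. An interior insertion $B(\cdot,u)A(u,u')B'(u',\cdot)$ occurs twice. It arises from $T_AB$ with domain $u\le u'$, and from $T_AB'$ with domain $u'\le u$. These two domains fill $[0,p]^2$.

We obtain every integral in $\rho(Av)$ exactly once, with the opposite sign. So $\rho(T_Av)=-\rho(Av)$, as required.

**Step 3: the kernel.** Put
$$\mathcal C=\partial\mathcal P^1+\operatorname{span}\{A_{(-1)}v:A\in\mathcal P^1,\ v\in\mathcal P_+\}.$$
We have $(\partial A)(y,y')=(y'-y)A(y,y')$. So the kernel of $\rho$ on $\mathcal P^1$ is $\partial\mathcal P^1$, and Step 2 gives $\rho(\mathcal C)=0$. Since $T_A$ preserves degree, (4) and induction give $\mathcal P_+=\mathcal P^1+\mathcal C$. Hence $\ker\rho=\mathcal C$ and $\operatorname{im}\rho=\mathfrak g$.

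Clearly $\mathcal C\subseteq C_1(V_r)$. The operator $\partial$ preserves $\mathcal C$, so $\partial\mathcal P_+\subseteq\mathcal C$. It remains to show that $u_{(-j)}v\in\mathcal C$ for all $j\ge1$ and all $u,v\in\mathcal P_+$ that are homogeneous in weight.

We use induction on the degree of $u$. For $u\in\mathcal P^1$, the element $u_{(-j)}v$ is a multiple of $(\partial^{j-1}u)_{(-1)}v$. By (4), it suffices for the inductive step to consider
$$(A_{(-1)}u)_{(-j)}v=\sum_{i\ge0}\Big(A_{(-1-i)}(u_{(i-j)}v)+u_{(-j-1-i)}(A_{(i)}v)\Big).$$
If an inner product in parentheses has positive weight, the corresponding term lies in $\mathcal C$ by induction. If it has weight zero, the term is a multiple of $\partial^iA$ with $i\ge1$, or of $\partial^{i+j}u$. These also lie in $\mathcal C$. ∎

**Lemma 3.2.** *Let $I$ be a proper ideal, and write $\rho(I)=\bigoplus_t\mathfrak a_t\,p^{t-2}$. Each $\mathfrak a_t$ is stable under conjugation by $O(d)$, and*
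$$[\mathfrak a_t,\mathrm{Sym}]\subseteq\mathfrak a_{t+1},\qquad \mathfrak a_t\subseteq\mathfrak a_{t+2}.$$

*Proof.* By (2), $I$ is stable under $O(d)$ and under the derivation induced by any $Z\in\operatorname{End}U$.

First take $Z=xC$ with $C\in\mathrm{Sym}$. Then $(ZA)(y,y')=-yCA(y,y')+y'A(y,y')C$. The interior terms in (3) cancel, leaving $\rho(Zv)=p\,[\rho(v),C]$.

Next take $Z=x^3\frac d{dx}+2x^2$. It commutes with $x\mapsto-x$, so it acts on $A(y,y')$ as the sum of the same operators in $y$ and in $y'$. For polynomials $\varphi,\psi$,
$$\int_0^p\big((Z\varphi)\psi+\varphi\,Z\psi\big)\,y\,dy=p^4\varphi(p)\psi(p)=p^3\frac d{dp}\int_0^p\varphi\psi\,y\,dy .$$
Applying this to each integration in (3) gives $\rho(Zv)=(p^3\frac d{dp}+4p^2)\rho(v)$. For $v$ of weight $t$, this equals $(t+2)p^2\rho(v)$. ∎

## 4. Proof of Theorem B(2)

**Proposition 4.1.** *If $\lambda_3\ge2$, then $\rho(\mathcal P_\lambda)=0$.*

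*Proof.* By homogeneity we may set $p=1$. Fix $B\in\mathrm{Mat}_d$, and define bilinear forms on $U$ by
$$K(f,g)=\int_0^1f(y)^\top g(-y)\,y\,dy,\qquad \beta(f,g)=f(1)^\top Bg(-1).\tag{6}$$

Let $k=|\lambda|$. Regard $Q(f,g)$ as $f\otimes g+g\otimes f$, and regard a product of $k$ elements of $\mathcal P^1$ as the average of their tensor products over all orderings. Collecting the first legs and the second legs gives a $GL(U)$-equivariant map
$$\iota:\mathcal P^k\to U^{\otimes k}\otimes U^{\otimes k}.$$
Its image is fixed by the diagonal action of $S_k$. It therefore lies in $\bigoplus_\alpha U^{\otimes k}[\alpha]\otimes U^{\otimes k}[\alpha]$, where $[\alpha]$ denotes the $S_k$-isotypic component of type $\alpha$.

Let $\zeta\in\mathbb C[S_k]$ be the sum of all $k$-cycles, and put
$$\Psi\big((f_1\otimes\cdots\otimes f_k)\otimes(g_1\otimes\cdots\otimes g_k)\big)=\sum_i\beta(g_i,f_i)\prod_{j\ne i}K(g_j,f_j).$$
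A linear ordering of $k$ objects is the same as a $k$-cycle together with a choice of last object. So (3) gives
$$\operatorname{tr}(B\rho(v))|_{p=1}=(-1)^{k-1}\Psi\big((\zeta\otimes1)\iota(v)\big).$$

By the Murnaghan–Nakayama rule, the central element $\zeta$ kills $U^{\otimes k}[\alpha]$ unless $\alpha$ is a hook. For a hook $\alpha$, the module $S_\alpha U$ occurs in $S(U)\otimes\bigwedge U$. By Schur–Weyl duality and (F3), the image of $(\zeta\otimes1)\iota$ contains only modules $S_\nu U$ with $\nu_3\le2$. Since $2\lambda_3\ge4$, this equivariant map kills $\mathcal P_\lambda$. ∎

If $m\ge2$ and $n\ge1$, every $\lambda$ in (2) has $\lambda_3\ge2$. Thus $\rho(I_{m,n})=0$, and Theorem B(2) follows from Theorem 3.1. ∎

## 5. Powers of Gram determinants

From now on put $N=m+1$ and $M=n+1$. The simple quotients are the cases $N\le2$ or $M=1$.

Fix $\mathbf f=(f_1,\dots,f_N)$ and $B\in\mathrm{Mat}_d$. Let $K$ and $\beta$ now denote the $N\times N$ matrices of the forms (6) on $\mathbf f$. Let $X$ be a variable symmetric $N\times N$ matrix, and let $\nabla_{ij}$ be differentiation with respect to $X$ in the direction $e_ie_j^\top+e_je_i^\top$. Define a polynomial function on all $N\times N$ matrices by
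$$F(K)=\frac{(-1)^{NM-1}}{NM}\det(\nabla_{ij})^M\operatorname{tr}\big((XK)^{NM}\big).$$
Then
$$\operatorname{tr}\big(B\rho(G_{\mathbf f}^M)\big)\big|_{p=1}=\frac d{dt}F(K+t\beta)\Big|_{t=0}.\tag{7}$$
Indeed, replace each $A=Q(f_i,f_j)$ by $\hat A=e_ie_j^\top+e_je_i^\top$. Formula (3) gives
$$\operatorname{tr}(B\rho(A_1\cdots A_k))|_{p=1}=(-1)^{k-1}\sum_\sigma\operatorname{tr}(\hat A_{\sigma1}K\cdots K\hat A_{\sigma k}\beta).$$
This is the derivative of $(-1)^{k-1}\operatorname{tr}((XK)^{k-1}X\beta)$ in the directions $\hat A_1,\dots,\hat A_k$, which proves (7).

For invertible $K$, put
$$\theta(K)=\operatorname{tr}(K^{-1}K^\top).$$
Let $\mathrm T_{2M}(u)=\sum_jc_ju^{2j}$ be the Chebyshev polynomial of the first kind.

**Proposition 5.1.** *Suppose $N\le2$ or $M=1$. There is a constant $c\ne0$ such that*
$$F(K)=c\,(\det K)^M\phi(\theta(K))$$
*for all invertible $K$, where the polynomial $\phi$ may be taken as follows.*

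* *If $N=1$, then $\phi=1$.*
* *If $M=1$, then $\phi(\theta)=N+2-\theta$, with $c=(N-1)!$.*
* *If $N=2$, then $\phi(\theta)=\int_0^1\mathrm T_{2M}\big(\tfrac u2\sqrt{\theta+2}\big)\,du$.*

*Proof.* The case $N=1$ is immediate. For the other cases, write $K=S+\Omega$ with $S$ symmetric and $\Omega$ skew-symmetric.

We need an averaging identity. If $\mu$ is an $SO_3$-invariant linear functional on polynomials in $u\in\mathbb C^3$, then
$$\mu\big(\langle u,v\rangle^{2j}\langle u,u\rangle^l\big)=\frac{\langle v,v\rangle^j}{2j+1}\,\mu\big(\langle u,u\rangle^{j+l}\big).\tag{8}$$
For real $v$ this follows by averaging over rotations, since a coordinate on the unit sphere is uniformly distributed on $[-1,1]$. Both sides are polynomial in $v$, so it holds for all $v$.

**The case $N=2$.** Give the symmetric $2\times2$ matrices the quadratic form $\det$. Then
$$\tfrac12\operatorname{tr}(XK)=\langle X,\operatorname{adj}S\rangle,$$
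and therefore
$$\operatorname{tr}\big((XK)^{2M}\big)=2\sum_jc_j\langle X,\operatorname{adj}S\rangle^{2j}(\det X\det K)^{M-j}.$$
The operator $\det(\nabla_{ij})$ is a nonzero multiple of the Laplacian. Its $M$th power is thus an invariant functional on polynomials of degree $2M$, and it is nonzero on $(\det X)^M$. By (8), $F(K)$ is a nonzero constant times
$$\sum_j\frac{c_j}{2j+1}(\det S)^j(\det K)^{M-j}.$$
The formula follows because $\det S/\det K=\frac14\det(1+K^{-1}K^\top)=(\theta+2)/4$.

**The case $M=1$.** Let $\xi,\eta$ be columns of $N$ Grassmann variables each. Let $\int$ extract the coefficient of $\xi_1\eta_1\cdots\xi_N\eta_N$. For any matrix $L$ with commuting entries,
$$\int(\xi^\top L\eta)^N=N!\det L.$$
By Taylor's formula, a form $\psi(X)$ of degree $N$ therefore satisfies
$$\det(\nabla_{ij})\psi=\int\psi(\xi\eta^\top-\eta\xi^\top).$$

Now factor $\xi\eta^\top-\eta\xi^\top=(\xi\ \ \eta)\binom{\eta^\top}{-\xi^\top}$. Moving the first odd factor around the trace changes the sign. This gives
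$$F(K)=\frac1N\int\operatorname{tr}\Gamma^N,\qquad
\Gamma=\begin{pmatrix}-\eta^\top K\xi&-\eta^\top K\eta\\ \xi^\top K\xi&\xi^\top K\eta\end{pmatrix}.$$

Put $s=\xi^\top S\eta$ and $o=\xi^\top\Omega\eta$. Then $\Gamma=s\cdot1+\Gamma_0$, where $\Gamma_0$ has commuting entries and diagonal $(-o,o)$. Hence $\Gamma_0^2=\gamma\cdot1$ with $\gamma=-\det\Gamma_0$.

For $g\in SL_2$, the substitution $(\xi\ \ \eta)\mapsto(\xi\ \ \eta)g$ preserves $\int$ and $s$, and it conjugates $\Gamma_0$. Applying (8) to $\mathfrak{sl}_2$ with the quadratic form $-\det$ gives
$$\int s^{N-2j}\gamma^j=(2j+1)\int s^{N-2j}o^{2j}.$$
The polynomial $\int(s+to)^N=N!\det(S+t\Omega)$ is even in $t$. Therefore
$$F(K)=\frac2N\sum_j(2j+1)\binom N{2j}\int s^{N-2j}o^{2j}
=2(N-1)!\,\frac d{dt}\Big(t\det(S+t\Omega)\Big)\Big|_{t=1}.$$
This equals
$$2(N-1)!\,\det K\,\big(1+\operatorname{tr}(K^{-1}\Omega)\big)=(N-1)!\,\det K\,(N+2-\theta).\qquad ∎$$

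Since $\theta(gKg^\top)=\theta(K)$ for $g\in GL_N$, we also have
$$F(gKg^\top)=(\det g)^{2M}F(K).\tag{9}$$

## 6. Proof of Theorem B(1)

Let $I=I_{m,n}$ with $N\le2$ or $M=1$, and use the notation $\mathfrak a_t$ of Lemma 3.2. For $d\ge2$, the traceless symmetric matrices and $\mathrm{Skew}$ are nontrivial irreducible $O(d)$-modules.

### 6.1. Weights below $w$

Each $\mathcal P_\lambda\subseteq I$ has a weight basis indexed by semistandard tableaux of shape $2\lambda$. Each of the first $2M$ columns contains at least $N$ distinct basis vectors of $U$. The $i$th basis vector has weight $\lceil i/d\rceil$. So $I$ has no nonzero element of weight less than $w$, and
$$\mathfrak a_t=0\qquad(t<w).\tag{10}$$

If $d\mid N$, exactly one tableau has weight $w$. The weight $w$ part of $I$ is then spanned by $G_{\mathbf f}^M$, where $\mathbf f$ consists of the first $N$ basis vectors. This element is $O(d)$-invariant, so $\mathfrak a_w\subseteq\mathbb C\cdot1$ in this case.

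### 6.2. Weight $w$

Let $\mathbf f$ consist of the vectors $e_ax^j$ with $0\le j<\ell_a$, where $\sum_a\ell_a=N$ and the $\ell_a$ differ by at most one. Then $G^M_{\mathbf f}\in I$ has weight $w$.

Define $\ell\times\ell$ matrices, indexed by $0\le j,l<\ell$, by
$$H_\ell=\Big(\frac1{j+l+2}\Big),\qquad \Sigma=\operatorname{diag}((-1)^j),\qquad\Lambda=\operatorname{diag}(j+1).$$
Then $K=\bigoplus_aH_{\ell_a}\Sigma$. The matrix $H_\ell$ is the moment matrix of the measure $y\,dy$ on $[0,1]$, so $K$ is invertible.

Take $B=e_ae_a^\top$. On the $a$th block, $\beta$ has entries $(-1)^l$ and equals $\Lambda K+K\Lambda$. Elsewhere it is zero. By (7) and (9),
$$\rho(G_{\mathbf f}^M)_{aa}=M\ell_a(\ell_a+1)\,F(K)\,p^{w-2}.\tag{11}$$

We show that $F(K)\ne0$. Let $P_0,P_1,\dots$ be the orthonormal polynomials for $y\,dy$ on $[0,1]$. Then
$$\theta_\ell:=\theta(H_\ell\Sigma)=\operatorname{tr}(H_\ell^{-1}\Sigma H_\ell\Sigma)=\sum_{j<\ell}\int_0^1P_j(-y)^2\,y\,dy .\tag{12}$$
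All roots of $P_j$ lie in $(0,1)$, so $|P_j(-y)|\ge|P_j(y)|$ for $y\ge0$. Every summand in (12) is thus at least $1$. Direct calculation gives $\theta_1=1$ and $\theta_2=34$. Hence
$$\theta(K)=N\ \text{ if all }\ell_a\le1,\qquad \theta(K)\ge N+32\ \text{ otherwise}.\tag{13}$$

For $N=1$ there is nothing more to check. For $M=1$, (13) shows that $\phi(\theta(K))\ne0$. For $N=2$, the value $\theta(K)$ is $2$ or $34$, and
$$\phi(2)=\frac1{1-4M^2}\ne0,\qquad \phi(34)=\frac13\int_0^3\mathrm T_{2M}(u)\,du>0 .$$
The last inequality holds because $\mathrm T_{2M}\ge-1$ on $[0,1]$ and $\mathrm T_{2M}\ge1$ on $[1,3]$.

So the matrix in (11) has nonzero trace, and it is not scalar when $d\nmid N$. By $O(d)$-stability and §6.1,
$$\mathfrak a_w=\mathrm{Sym}\ \text{ if }d\nmid N,\qquad \mathfrak a_w=\mathbb C\cdot1\ \text{ if }d\mid N.\tag{14}$$

### 6.3. Weight $w+1$

We claim that in all cases
$$\mathfrak a_{w+1}=\mathrm{Skew}.\tag{15}$$
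This is trivial for $d=1$. If $d\nmid N$, it follows from (14) and Lemma 3.2. So assume $d\ge2$ and $N=d\ell$. It suffices to show that $\mathfrak a_{w+1}\ne0$.

Put $v_\pm=(e_1\pm\sqrt{-1}\,e_2)/\sqrt2$. Let $\mathbf f_\epsilon$ consist of the vectors
$$v_+(1+\tfrac\epsilon2x)x^j,\qquad v_-(1-\tfrac\epsilon2x)x^j,\qquad e_ax^j\ \ (a\ge3),\qquad 0\le j<\ell .$$
Let $v$ be the coefficient of $\epsilon$ in $G_{\mathbf f_\epsilon}^M$. It lies in $I$ and has weight $w+1$. Choose $B$ with $Bv_\pm=\mp v_\pm$ and $Be_a=0$ for $a\ge3$.

Write $H=H_\ell$ and $H'=(1/(j+l+3))_{0\le j,l<\ell}$. Define
$$H(\epsilon,t)_{jl}=\int_0^{e^t}(1+\tfrac\epsilon2y)^2y^{j+l+1}\,dy,\qquad H_\pm=H(\pm\epsilon,\pm t),$$
$$K(\epsilon,t)=\begin{pmatrix}0&H_+\Sigma\\H_-\Sigma&0\end{pmatrix}\oplus(H\Sigma)^{\oplus(d-2)}.$$
The matrices of the forms (6) on $\mathbf f_\epsilon$ are $K(\epsilon,0)$ and $\partial_tK(\epsilon,0)$. By (7),
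$$\operatorname{tr}(B\rho(v))|_{p=1}=\partial_\epsilon\partial_tF(K(\epsilon,t))\big|_{(0,0)}.\tag{16}$$

To evaluate this, we use
$$H(\epsilon,t)=e^{t\Lambda}(H+\epsilon e^tH')e^{t\Lambda}+O(\epsilon^2),$$
$$\det K=\pm\det H_+\det H_-\,(\det H)^{d-2},$$
$$\theta(K)=\operatorname{tr}(\Sigma H_-^{-1}\Sigma H_+)+\operatorname{tr}(\Sigma H_+^{-1}\Sigma H_-)+(d-2)\theta_\ell .$$
Both $\det K$ and $\theta(K)$ are invariant under $(\epsilon,t)\mapsto(-\epsilon,-t)$. Their first derivatives therefore vanish at the origin.

Put $Y=\Sigma H^{-1}\Sigma$ and $Y'=\Sigma H^{-1}H'H^{-1}\Sigma$. Modulo $\epsilon^2$,
$$\operatorname{tr}(\Sigma H_-^{-1}\Sigma H_+)=\sum_{j,l}e^{2t(j+l+2)}(Y_{jl}+\epsilon e^{-t}Y'_{jl})(H_{jl}+\epsilon e^tH'_{jl}).$$
So at the origin we have $\partial_\epsilon\partial_t\log\det K=2\kappa$ and $\partial_\epsilon\partial_t\,\theta(K)=2\tau$, where
$$\kappa=\operatorname{tr}(H^{-1}H'),\qquad \tau=\sum_{j,l}\Big((2j+2l+5)Y_{jl}H'_{jl}+(2j+2l+3)Y'_{jl}H_{jl}\Big).$$
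By Proposition 5.1, the quantity (16) is a nonzero multiple of
$$\Xi=M\kappa\,\phi(d\theta_\ell)+\tau\,\phi'(d\theta_\ell).$$

**Suppose $\ell=1$.** Then $\kappa=2/3$ and $\tau=16/3$. If $M=1$, we get $\Xi=\frac43-\frac{16}3=-4$. Otherwise $N=d=2$, and
$$\phi'(2)=\frac{1-\phi(2)}8=\frac{M^2}{2(4M^2-1)},\qquad \Xi=\frac{2M(4M-1)}{3(4M^2-1)}\ne0 .$$

**Suppose $\ell\ge2$.** Then $N\ge4$, so $M=1$. We have $\phi'=-1$, and $\phi(d\theta_\ell)<0$ by (13). Also $\kappa>0$, since $H$ and $H'$ are positive definite. It is therefore enough to prove $\tau>0$.

Use the $\ell$-point Gauss quadrature for $y\,dy$, with nodes $y_i\in(0,1)$ and weights $\mu_i>0$. It is exact in degrees up to $2\ell-1$. With $\nu_i=(1,y_i,\dots,y_i^{\ell-1})^\top$, this gives
$$H=\sum_i\mu_i\nu_i\nu_i^\top,\qquad H'=\sum_i\mu_iy_i\nu_i\nu_i^\top .$$
Let $b_i$ be the basis dual to the $\nu_i$. Then
$$Y=\sum_i\mu_i^{-1}(\Sigma b_i)(\Sigma b_i)^\top,\qquad Y'=\sum_iy_i\mu_i^{-1}(\Sigma b_i)(\Sigma b_i)^\top .$$
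The vector $b_i$ lists the coefficients of a Lagrange interpolation polynomial whose roots are all positive. Its entries alternate in sign, so the entries of $\Sigma b_i$ have a common sign. Thus $Y$ and $Y'$ have positive entries, and $\tau>0$. Hence $\Xi<0$, which completes the proof of (15).

### 6.4. Conclusion

By Lemma 3.2, (14) and (15),
$$\mathfrak a_{w+2}\supseteq\mathbb C\cdot1+[\mathrm{Skew},\mathrm{Sym}]=\mathrm{Sym}.$$
Since $\mathfrak a_t\subseteq\mathfrak a_{t+2}$, the space $\rho(I)$ contains all of $\mathfrak g$ in weights greater than $w$. Together with (10) and (14), this shows that the fields listed in Theorem B(1) map to a basis of $\mathfrak g/\rho(I)$. Theorem 3.1 finishes the proof. ∎

## 7. Proof of Theorem C, and remarks

For $k=2$, take $d=1$ and $n=0$ in Theorem B. Then $w=(m+1)(m+2)$, so the generators have weights $2,4,\dots,m^2+3m$.

For general $k$, keep $d=1$ and put $s=k/2-1$. After rescaling its generators, $\mathcal O_{\rm ev}(m,k)$ is the subalgebra of $\mathcal H(m)$ generated by the $s$th derivatives of the Heisenberg fields. Let $U'=x^sU$ and $\mathcal P'=S(S^2U')$, which is a vertex subalgebra of $V_m$. By Weyl's first fundamental theorem and Theorem A,
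$$\mathcal O_{\rm ev}(m,k)^{O(m)}\cong\mathcal P'/I',\qquad I'=I_{m,0}\cap\mathcal P'.$$

The space $S^2U'$ consists of the $A(y,y')\in\mathcal P^1$ divisible by $(yy')^s$. Division by $y'-y$ preserves this condition. So the proof of Theorem 3.1 applies to $\mathcal P'$, and $\rho$ identifies $\mathcal P'_+/C_1(\mathcal P')$ with $p^{k-2}\mathbb C[p^2]$. This space has one basis vector in each weight $k,k+2,\dots$.

As in §6.1, the lowest weight in $I'$ is $w'=(m+1)(m+k)$. It is attained by $G_{\mathbf f}$ with $\mathbf f=(x^s,\dots,x^{s+m})$. For this $\mathbf f$ and $B=1$,
$$K_{jl}=\frac{(-1)^{s+l}}{j+l+k},\qquad \beta=(\Lambda+s)K+K(\Lambda+s).$$
By (7) and (9), $\rho(G_{\mathbf f})=w'F(K)\,p^{w'-2}$.

Formula (12) now holds with the measure $y^{k-1}dy$, and each summand is again at least $1$. A $2\times2$ calculation shows that the first two summands add up to $2+4k(k+2)$. Hence
$$\theta(K)\ge N+4k(k+2)>N+2,$$
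and $F(K)\ne0$ by Proposition 5.1.

The operator $x^3\frac d{dx}+2x^2$ preserves $U'$. By the proof of Lemma 3.2, $\rho(I')=p^{w'-2}\mathbb C[p^2]$. The remaining generators have weights $k,k+2,\dots,w'-2$. ∎

**Remark 7.1.** For $d=1$ and $n=0$, formula (11) gives Linshaw's remainder in closed form. Modulo $C_1(V_m)$,
$$G_{(1,x,\dots,x^m)}\equiv R_m\,\omega_{11}^{m^2+3m},\qquad R_m=\frac{(m+2)!}2\,\det(H_{m+1}\Sigma)\,(m+3-\theta_{m+1}).$$
From $\theta_2=34$, $\theta_3=899$ and $\theta_4=24196$ we obtain
$$R_1=\frac54,\qquad R_2=\frac{149}{600},\qquad R_3=-\frac{2419}{705600}.$$
These agree with the values computed by Linshaw [L2].

**Remark 7.2.** For $r=1$ and $d=2$, Theorem B gives the type $\mathcal W(2^3,3,4^2)$ found in [Al]. For $r=1$ and $d\ge3$, it gives generators in weights $2$ and $3$ only, whereas [Al, Theorem 4.2(2)] lists one more generator, of weight $4$. That generator is redundant. A relation in the proof given there shows that $\omega^2_{aa}+\omega^2_{bb}\in C_1$ for $a\ne b$. Using three distinct indices gives $\omega^2_{aa}\in C_1$.
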